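\documentclass[leqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\newcommand{\R}{\mathbf{R}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
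\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\title{A short proof of the compactness theorem for Fueter sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \noindent
  We give a short proof of Walpuski's theorem on the degenerations of Fueter sections of bounded energy over a closed $3$--manifold.
  Rectifiability of the blow-up locus is read off from the limiting stress--energy tensor at its Lebesgue points, holomorphic spheres are located by bisecting an interval, and tangent directions are counted by means of integer periods.
  The argument needs neither Preiss' theorem, nor the maximal function, nor a Bochner formula, nor the theorem of Amerik and Verbitsky, and it quotes only textbook results.
  It also shows that the finiteness of the tangent directions holds for all compact hyperk\"ahler fibres.
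\end{abstract}

\section{Introduction}

Consider a bundle $\pi\colon \fX \to M$ of hyperk\"ahler manifolds over an orientable Riemannian $3$--manifold $(M,g)$.
Each fibre $\fX_x$ carries a $2$--sphere of parallel complex structures.
Suppose that we are given isometries $v \mapsto I(v)$, smooth in $x$, from the unit sphere of $T_xM$ onto this sphere.
Suppose that we are also given a connection on $\fX$ and a section $\fp$ of the vertical tangent bundle $V\fX$.
For a section $u$ of $\fX$, write $\nabla u$ for the vertical part of $\rd u$.

\begin{definition}
  By a \textbf{Fueter section} we mean a smooth solution of the (perturbed) Fueter equation
  \begin{equation}
    \label{Eq_Fueter}
    \sum_{a=1}^3 I(v_a)\nabla_{v_a}u = \fp\circ u,
  \end{equation}
  where $(v_1,v_2,v_3)$ is any local orthonormal frame of $M$.
\end{definition}

Such sections generate the hyperk\"ahler Floer complex of Hohloch, Noetzel, and Salamon \cite{HNS09}, which is defined for flat targets.
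For curved targets an energy bound does not imply compactness, because holomorphic spheres can bubble off along curves in $M$.
Walpuski \cite[Theorem 1.9]{Wal17} described what happens in general.
The purpose of this article is to give a short, self-contained proof of his theorem, in the following form.

\begin{theorem}
  \label{Thm_Main}
  Let $\fX$ be compact, and let $(u_i)$ be Fueter sections whose energies $\sE(u_i) := \int_M |\nabla u_i|^2$ do not exceed a constant $c_\sE$.
  There are a subsequence, still denoted by $(u_i)$, a closed set $S \subset M$, a Fueter section $u$ over $M\setminus S$, a constant $\eps_0>0$, and an upper semi-continuous function $\Theta\colon S \to [\eps_0,\infty)$ with these properties:
  \begin{enumerate}[\rm(1)]
  \item
    $\cH^1(S)<\infty$, and $u_i \to u$ in $C^\infty_\loc(M\setminus S)$.
  \item
    The measures $\mu_i := |\nabla u_i|^2\,\cH^3$ have the weak limit $\mu = |\nabla u|^2\,\cH^3 + \Theta\,\cH^1\lfloor S$.
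  \item
    $S$ is the union of
    \[
      \Gamma := \supp(\Theta\,\cH^1\lfloor S)
      \quad\text{and}\quad
      \sing(u) := \Bigl\{x \in M : \limsup_{r\downarrow0}\frac1r\int_{B_r(x)}|\nabla u|^2>0\Bigr\}.
    \]
    The first set is $\cH^1$--rectifiable and the second is $\cH^1$--null.
  \item
    If $x\in\Gamma$ is a smooth point and $v$ is a unit vector spanning $T_x\Gamma$, then there is a non-constant holomorphic map $\fz_x\colon S^2\to(\fX_x,-I(v))$ with $\sE(\fz_x) := \int_{S^2}|\rd\fz_x|^2 \leq \Theta(x)$.
  \item
    There is a subbundle $\fd\subset\mathbf{P}TM$ with finite fibres, determined by $\sup\Theta$, which contains $T_x\Gamma$ for every smooth point $x\in\Gamma$.
  \end{enumerate}
\end{theorem}

Here $x\in\Gamma$ is \textbf{smooth} if $x\notin\sing(u)$ and $\Gamma$ has a tangent line $T_x\Gamma$ at $x$.
Of a tangent line we ask only that, for each $\delta>0$, the points of $\Gamma\cap B_r(x)$ at distance at least $\delta r$ from $\exp_x(T_x\Gamma)$ form a set of $\cH^1$--measure $o(r)$.
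Classical and approximate tangent lines both have this property.

\begin{remark}
  In \cite{Wal17}, part (5) requires the fibres to be simple with $b_2\geq6$.
  No such assumption is made here.
\end{remark}

\begin{remark}
  The original proof adapts Lin's analysis of harmonic maps \cite{Lin99}.
  So does the work of Bellettini and Tian \cite{BT19}, who go on to prove an energy identity, which we do not address.
  The recent articles \cite{AB26,Rze26} take the theorem from these sources.
  We keep the outline of \cite{Lin99,Wal17} and change its main steps as follows.
  \begin{itemize}
  \item
    Rectifiability is deduced in \cite{Wal17} from Preiss' theorem \cite{Pre87}.
    We use that the limiting stress--energy tensor has trace one, and so is non-zero.
    Any non-zero vector in its image turns out to be tangent to $S$.
  \item
    Bubbles are found in \cite{Lin99,Wal17} by choosing a slice with the Hardy--Littlewood maximal inequality and then a scale.
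    We choose both by one bisection, which also yields the sharp bound $\sE(\fz_x)\leq\Theta(x)$.
  \item
    Part (5) rests in \cite{Wal17} on the Beauville--Bogomolov--Fujiki form and a theorem of Amerik and Verbitsky \cite{AV17}.
    We only use that a bounded set of integers is finite.
  \item
    We derive $\eps$--regularity from the elliptic estimates that are needed anyway for smooth convergence.
    This saves the Bochner formula and the mean value inequality.
  \end{itemize}
\end{remark}

\begin{remark}
  Several ingredients are borrowed.
  The stress--energy tensor and the derivation of monotonicity from it are classical for harmonic maps \cite{BE81,Pri83}, and squaring the Fueter operator is taken from \cite{HNS09}.
  The choice of point in Section~\ref{Sec_Epsilon} is the device of Heinz and Schoen; see \cite{Sch84}.
  The idea of obtaining rectifiability from a limiting stress--energy tensor is due to Ambrosio and Soner \cite{AS97} and was developed in \cite{LW02,Mos03}.
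  For the blow-up at Lebesgue points compare \cite{DDG18}.
  These works are the closest to Sections~\ref{Sec_Tangent} and~\ref{Sec_Rectifiable}, although we need no theory of varifolds.
  The bisection is a dyadic stopping-time counterpart of Lin's argument.
  That the homology class of a holomorphic curve singles out the complex structure is well known; see \cite{Ver04} and \cite[Section 8]{Wal17}.
\end{remark}

\paragraph{Assumptions and conventions}
The hypotheses of Theorem~\ref{Thm_Main} are in force throughout.
The connection is an arbitrary Ehresmann connection.
Local triviality of $\fX$ as a bundle of hyperk\"ahler manifolds serves only to make $\fd$ locally trivial.
If the hyperk\"ahler structure is allowed to vary smoothly with the base point, then the proof is unchanged and $\fd$ is a subset of $\mathbf{P}TM$ with finite fibres, as in \cite[Section 8]{Wal17}.
The letter $c$ and the symbol $\lesssim$ refer to constants depending only on the fixed geometric data and on $c_\sE$.
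Radii in $M$ are at most a small fixed $r_0$, and $\fX$ is smoothly embedded in some Euclidean space.

Besides the interior $W^{2,p}$ and Schauder estimates \cite[Chapters 6 and 9]{GT01}, we quote four textbook facts.
The first three are in \cite[Chapter 2]{AFP00}.
Of these, (F1) and (F3) pass from Euclidean space to $M$ through almost isometric charts.
The last is \cite[Theorem 4.1.2]{MS12}.
\begin{enumerate}[(F1)]
\item
  (Vitali covering.)
  If a finite Radon measure $\lambda$ satisfies $\limsup_{r\downarrow0}r^{-1}\lambda(B_r(x))\geq t$ at all points of a Borel set $A$, then $t\,\cH^1(A)\lesssim\lambda(A)$.
\item
  (Lebesgue points.)
  If $\lambda$ is a Radon measure on $\R^3$ and $f\in L^1(\lambda)$, then $\int_{B_r(x)}|f-f(x)|\,\rd\lambda=o(\lambda(B_r(x)))$ for $\lambda$--a.e.\ $x$.
\item
  If $A$ is $\cH^1$--rectifiable, $\cH^1(A)<\infty$, and $0\leq f\in L^1(\cH^1\lfloor A)$, then $\frac1{2r}\int_{A\cap B_r(x)}f\,\rd\cH^1\to f(x)$ as $r\downarrow0$ for $\cH^1$--a.e.\ $x\in A$.
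\item
  A holomorphic map of finite energy from $\mathbf{C}$ to a compact K\"ahler manifold extends holomorphically to $S^2$.
\end{enumerate}

\section{Stress--energy and monotonicity}

The proof revolves around the \textbf{stress--energy tensor} of a section $u$,
\[
  T(u)(v,w) := e(u)\langle v,w\rangle-2\langle\nabla_vu,\nabla_wu\rangle
  \quad\text{with}\quad e(u):=|\nabla u|^2,
\]
which we also regard as a symmetric endomorphism of $TM$.
Evidently $|T(u)|\lesssim e(u)$.
Since $\dim M=3$, we have $\tr T(u)=e(u)$.

\begin{prop}
  \label{Prop_Stress}
  Every Fueter section satisfies
  \begin{equation}
    \label{Eq_Div}
    |\Div T(u)|\lesssim e(u)+1.
  \end{equation}
  As a map into Euclidean space it solves $\Delta u=Q(u,\rd u)$, where $Q$ is a fixed polynomial of degree at most two in $\rd u$ whose coefficients are smooth in $u$.
\end{prop}

\begin{proof}
  Choose a metric connection $D$ on $V\fX$ which restricts to the Levi-Civita connection on each fibre.
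  For example, extend the fibre metrics to a metric on $\fX$ and project its Levi-Civita connection to $V\fX$.
  In an orthonormal frame put $I_a:=I(v_a)$, $u_a:=\nabla_{v_a}u$, and $u_{ab}:=(D_{v_a}\nabla u)(v_b)$.
  Write $\equiv$ for equality up to terms which are affine in $\nabla u$, with coefficients given by fixed smooth tensors on $\fX$.
  Note that $\rd u(v_a)$ is the sum of $u_a$ and the horizontal lift of $v_a$.

  We have $\nabla u=u^*P$, where $P\in\Omega^1(\fX,V\fX)$ is the vertical projection.
  The form $\rd_DP$ vanishes on pairs of vertical vectors, since $D$ is torsion-free on the fibres.
  Therefore
  \[
    u_{ab}-u_{ba}=(u^*\rd_DP)(v_a,v_b)\equiv0.
  \]
  The fibres are hyperk\"ahler, so $DI$ vanishes in vertical directions.
  Differentiating \eqref{Eq_Fueter} thus gives $\sum_bI_bu_{ab}\equiv0$.
  Apply $I_a$, sum over $a$, and use $I_aI_b+I_bI_a=-2\delta_{ab}$ to obtain
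  \[
    \sum_au_{aa}\equiv\sum_{a<b}I_aI_b(u_{ab}-u_{ba})\equiv0.
  \]
  By the chain rule, $\Delta u$ is $\sum_au_{aa}$ up to sign and terms at most quadratic in $\rd u$.
  This proves the second assertion.
  The first follows from
  \[
    (\Div T(u))(v_b)=2\sum_a\langle u_{ba}-u_{ab},u_a\rangle-2\sum_a\langle u_{aa},u_b\rangle.
    \qedhere
  \]
\end{proof}

We measure energy with a smooth weight, so that weak limits cause no trouble at the boundaries of balls.
Fix a smooth even function $\phi\colon\R\to[0,\infty)$ which is positive exactly on $(-1,1)$, is non-increasing on $[0,\infty)$, and has integral one.
For a measure $\lambda$ on $M$ or on $\R^3$ set
\[
  N_\lambda(x,r):=\frac1r\int\phi\Bigl(\frac{d(x,\cdot)}r\Bigr)\,\rd\lambda,
\]
and write $N_u$ if $\lambda=e(u)\,\cH^3$.
Then
\begin{equation}
  \label{Eq_Compare}
  \lambda(B_{r/2}(x))\lesssim rN_\lambda(x,r)\lesssim\lambda(B_r(x)).
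\end{equation}

\begin{prop}
  \label{Prop_Mono}
  There is a constant $c$ such that $r\mapsto e^{cr}(N_u(x,r)+r^2)$ is non-decreasing for every Fueter section $u$ and every $x\in M$.
\end{prop}

\begin{proof}
  Let $\rho:=d(x,\cdot)$, evaluate $\phi$ and $\phi'$ at $\rho/r$, and consider the vector field $Z:=\phi\,\rho\nabla\rho$.
  We have $\nabla(\rho\nabla\rho)=g+O(\rho^2)$, $T(u)(\nabla\rho,\nabla\rho)\leq e(u)$, and $\phi'\leq0$.
  Hence
  \[
    \langle T(u),\nabla Z\rangle\geq\Bigl(\phi+\frac\rho r\phi'\Bigr)e(u)-cr^2\phi\,e(u).
  \]
  Integrating by parts and using \eqref{Eq_Div} and $|Z|\leq r\phi$, we find
  \[
    -r^2\partial_rN_u=\int_M\Bigl(\phi+\frac\rho r\phi'\Bigr)e(u)
    \lesssim r\int_M\phi\,(e(u)+1)\lesssim r^2(N_u+r^2).
  \]
  Thus $\partial_r(N_u+r^2)\geq-c(N_u+r^2)$.
\end{proof}

\section{Small energy estimates}
\label{Sec_Epsilon}

Where $N_u$ is small, all derivatives of $u$ are under control.
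We write $\partial^mu$ for the $m$--th derivative of $u$ as a map into Euclidean space.

\begin{prop}
  \label{Prop_Epsilon}
  There are constants $\eps_0>0$ and $c_1,c_2,\ldots$ such that every Fueter section with $N_u(x,r)+r^2\leq\eps_0$ satisfies $|\partial^mu|\leq c_mr^{-m}$ on $B_{r/16}(x)$ for all $m\geq1$.
\end{prop}

\begin{proof}
  We begin with the elliptic estimate
  \begin{equation}
    \label{Eq_Elliptic}
    |\nabla u|\leq 2/s\ \text{ on }B_s(y)
    \quad\Longrightarrow\quad
    |\partial^mu|\lesssim_m s^{-m}\ \text{ on }B_{s/2}(y).
  \end{equation}
  To prove it, rescale $B_s(y)$ to unit size.
  Then $u$ is bounded in $C^1$, and the equation $\Delta u=Q(u,\rd u)$ keeps its form with uniformly controlled coefficients.
  The $W^{2,p}$ estimate bounds $u$ in $C^{1,1/2}$ on a smaller ball, and the Schauder estimates bound all higher derivatives.

  Let $y$ maximise $h:=(r/4-d(x,\cdot))|\nabla u|$ on $\bar B_{r/4}(x)$.
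  If $h(y)\leq2$, then \eqref{Eq_Elliptic} applies to $B_{r/8}(x)$ and we are done.
  Otherwise $s:=|\nabla u(y)|^{-1}$ is less than $\frac12(r/4-d(x,y))$, and maximality gives $|\nabla u|\leq2/s$ on $B_s(y)$.
  By \eqref{Eq_Elliptic} the gradient of $e(u)$ is $O(s^{-3})$ on $B_{s/2}(y)$.
  Since $e(u)=s^{-2}$ at $y$, we have $e(u)\geq\frac12s^{-2}$ on $B_{\kappa s}(y)$ for a uniform $\kappa>0$.
  Proposition~\ref{Prop_Mono} and \eqref{Eq_Compare} now yield
  \[
    1\lesssim N_u(y,s)\lesssim N_u(y,r/4)+r^2\lesssim N_u(x,r)+r^2\leq\eps_0,
  \]
  which is impossible if $\eps_0$ is small.
\end{proof}

\section{The blow-up locus}

After passing to a subsequence,
\[
  \mu_i\rightharpoonup\mu\quad\text{and}\quad T(u_i)\,\cH^3\rightharpoonup\tau\mu.
\]
Here $\tau$ is a bounded Borel field of symmetric endomorphisms of $TM$ with $\tr\tau=1$, supplied by the Radon--Nikodym theorem.
Since $N_{u_i}\to N_\mu$, Proposition~\ref{Prop_Mono} holds for $\mu$ as well.
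Consequently,
\begin{equation}
  \label{Eq_Growth}
  \mu_i(B_r(x))\lesssim r,\qquad\mu(B_r(x))\lesssim r,
\end{equation}
and we may define
\[
  \Theta(x):=\lim_{r\downarrow0}N_\mu(x,r)=\inf_{r}e^{cr}(N_\mu(x,r)+r^2).
\]
As an infimum of continuous functions, $\Theta$ is upper semi-continuous and bounded on $M$.
The set $S:=\{\Theta\geq\eps_0\}$ is therefore closed.
Put $\nu:=\mu\lfloor S$ and $\Gamma:=\supp\nu$.

\begin{prop}
  \label{Prop_Locus}
  $\cH^1(S)<\infty$, and a subsequence of $(u_i)$ converges in $C^\infty_\loc(M\setminus S)$ to a Fueter section $u$.
  Moreover, $\mu=e(u)\,\cH^3+\nu$, $S=\Gamma\cup\sing(u)$, and $\cH^1(\sing(u))=0$.
\end{prop}

\begin{proof}
  By \eqref{Eq_Compare} and (F1),
  \begin{equation}
    \label{Eq_Lower}
    \cH^1(A)\lesssim\mu(A)\quad\text{for all Borel sets }A\subset S;
  \end{equation}
  in particular, $\cH^1(S)<\infty$.
  If $x\notin S$, then there is an $r$ with $N_{u_i}(x,r)+r^2<\eps_0$ for all large $i$.
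  Proposition~\ref{Prop_Epsilon} and the Arzel\`a--Ascoli theorem give the subsequence and $u$.
  It follows that $\mu\lfloor(M\setminus S)=e(u)\,\cH^3$.

  Both $\Gamma$ and $\sing(u)$ lie in $S$.
  Near a point of $S\setminus\Gamma$ we have $\mu=e(u)\,\cH^3$, so such a point belongs to $\sing(u)$.
  Finally, $e(u)\,\cH^3$ gives no mass to $S$.
  Applying (F1) to this measure with $t=1,\frac12,\frac13,\ldots$ shows that $\cH^1(\sing(u))=0$.
\end{proof}

\section{Tangent measures}
\label{Sec_Tangent}

Both rectifiability and bubbling will come from one statement about rescalings, Proposition~\ref{Prop_Line}.
Fix $x\in S$ and work in normal coordinates with values in $T_xM=\R^3$.
Given a unit vector $v$, we write points of $\R^3$ as $(t,w)\in\R v\times v^\perp$.

A \textbf{blow-up sequence} is a sequence of the form
\[
  \tilde u_k(y)=u_{i_k}(x_k+r_ky)\quad\text{with}\quad i_k\to\infty,\quad x_k\to0,\quad r_k\downarrow0.
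\]
We regard $\tilde u_k$ as a section of the pulled-back bundle.
Its domain carries the pull-back of $r_k^{-2}g$, which converges smoothly to the Euclidean metric.
Thus $N_{\tilde u_k}(y,s)=N_{u_{i_k}}(x_k+r_ky,r_ks)$.
By \eqref{Eq_Growth} the energies of the $\tilde u_k$ are locally bounded, and \eqref{Eq_Div} becomes $|\Div T(\tilde u_k)|\lesssim r_k(e(\tilde u_k)+r_k^2)$.
Along a subsequence, therefore, $T(\tilde u_k)$ and $e(\tilde u_k)$ converge weakly to measures $\tilde T$ and $\tilde\mu$ on $\R^3$ with
\[
  \Div\tilde T=0,\qquad\tr\tilde T=\tilde\mu,\qquad|\tilde T|\lesssim\tilde\mu.
\]
Also, $N_{\tilde u_k}(\cdot,s)\to N_{\tilde\mu}(\cdot,s)$ locally uniformly for each $s>0$.

\begin{lemma}
  \label{Lem_Invariance}
  Let $v$ be a unit vector, $J$ an open interval, and $U:=J\times v^\perp$.
  \begin{enumerate}[\rm(a)]
  \item
    $\nabla_v\tilde u_k\to0$ in $L^2_\loc(U)$ if and only if $\tilde Tv=v\tilde\mu$ on $U$.
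  \item
    If $\tilde Ta=v\tilde\mu$ on $U$ for some $a\in\R^3$, then $\tilde\mu=\rd t\otimes\lambda$ on $U$ for a Radon measure $\lambda$ on $v^\perp$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (a), use $e(\tilde u_k)\langle v,\cdot\rangle-T(\tilde u_k)(v,\cdot)=2\langle\nabla_v\tilde u_k,\nabla\tilde u_k\rangle$.
  The Cauchy--Schwarz inequality gives one implication, and evaluating on $v$ gives the other.
  For (b), observe that $\partial_v\tilde\mu=\Div(\tilde Ta)=0$.
\end{proof}

A \textbf{tangent} at $x$ is a weak limit $(\tilde T,\tilde\mu)$ of the pairs of measures $A\mapsto r_k^{-1}(\tau\mu,\mu)(r_kA)$, for some sequence $r_k\downarrow0$.
By \eqref{Eq_Growth}, every such sequence of radii has a subsequence that yields a tangent.
A diagonal argument, with $i_k$ growing quickly, shows that each tangent is the limit of a blow-up sequence with $x_k=0$.
By the definition of $\Theta$, it satisfies $N_{\tilde\mu}(0,s)=\Theta(x)$ for all $s>0$.

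\begin{prop}
  \label{Prop_Line}
  Let $(\tilde T,\tilde\mu)$ be a tangent at $x$ and $v$ a unit vector.
  Suppose that
  \begin{center}
    {\rm(i)} $\tilde Ta=v\tilde\mu$ for some $a\in\R^3$, \qquad or \qquad {\rm(ii)} $\supp\tilde\mu\subset\R v$.
  \end{center}
  Then $\tilde\mu=\Theta(x)\,\cH^1\lfloor\R v$ and $\tilde Tv=v\tilde\mu$.
\end{prop}

\begin{proof}
  Assume (i).
  By Lemma~\ref{Lem_Invariance}, $\tilde\mu=\rd t\otimes\lambda$.
  The function $\psi(\sigma):=\int_\R\phi(\sqrt{t^2+\sigma^2})\,\rd t$ is continuous and non-increasing on $[0,\infty)$, with $\psi(0)=1$ and $\psi(1)=0$.
  For all $s>0$,
  \[
    \Theta(x)=N_{\tilde\mu}(0,s)=\int_{v^\perp}\psi(|w|/s)\,\rd\lambda(w).
  \]
  Letting $s\to0$ and $s\to\infty$ gives $\lambda(\{0\})=\Theta(x)=\lambda(v^\perp)$.
  Hence $\tilde\mu=\Theta(x)\,\cH^1\lfloor\R v$, and (ii) holds.

  Assume (ii).
  For $n\perp v$ and $\chi\in C_c^\infty(\R^3)$, the function $\langle n,\cdot\rangle\chi$ has gradient $\chi n$ along $\R v$.
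  Testing $\Div\tilde T=0$ against this function shows that $\tilde Tn=0$.
  Since $\tilde T$ is symmetric with trace $\tilde\mu$, it follows that $\tilde Tv=v\tilde\mu$, and (i) holds.
\end{proof}

\section{Rectifiability of the blow-up locus}
\label{Sec_Rectifiable}

Together with Proposition~\ref{Prop_Locus}, the next result proves parts (1)--(3) of Theorem~\ref{Thm_Main}.

\begin{prop}
  $S$ is $\cH^1$--rectifiable and $\nu=\Theta\,\cH^1\lfloor S$.
\end{prop}

\begin{proof}
  Let $S'$ be the set of $x\in S$ at which $\int_{B_r(x)}|\tau-\tau(x)|\,\rd\mu=o(r)$ in a chart.
  By \eqref{Eq_Growth}, this condition does not depend on the chart.
  By (F2) and \eqref{Eq_Growth} we have $\mu(S\setminus S')=0$, so $\cH^1(S\setminus S')=0$ by \eqref{Eq_Lower}.

  \step{1}{For each $x\in S'$ there is a unit vector $v$ such that all tangents at $x$ satisfy $\tilde\mu=\Theta(x)\,\cH^1\lfloor\R v$.}

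  Since $\tr\tau(x)=1$, the image of $\tau(x)$ contains a unit vector $v=\tau(x)a$.
  Every tangent at $x$ has $\tilde T=\tau(x)\tilde\mu$, so Proposition~\ref{Prop_Line}(i) applies.

  \step{2}{Countably many Lipschitz curves cover $S'$.}

  Let $x$ and $v$ be as in Step 1, and let $y_k\in S\setminus\{x\}$ tend to $x$.
  In normal coordinates at $x$ put $r_k:=|y_k|$.
  Pass to a subsequence along which $y_k/r_k\to y$ and the radii $r_k$ yield a tangent.
  Monotonicity and $\Theta(y_k)\geq\eps_0$ give
  \[
    N_{\tilde\mu}(y,s)=\lim_{k\to\infty}N_\mu(y_k,r_ks)\geq\eps_0\quad\text{for all }s>0.
  \]
  Thus $y\in\supp\tilde\mu$, that is, $y=\pm v$.
  So the secants of $S$ through $x$ converge to $\R v$.

  Fix a finite atlas of $M$.
  In a chart around $x$, some coordinate function $f$ has $\rd f(v)\neq0$.
  Hence there is an $n\in\mathbf{N}$ such that, in this chart,
  \[
    |z-x|\leq n|f(z)-f(x)|\quad\text{for all }z\in S\text{ with }|z-x|<1/n.
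  \]
  A set of diameter less than $1/n$ whose points share the chart, $f$, and $n$ is a Lipschitz graph over a subset of the $f$--axis.
  Countably many such sets cover $S'$.

  \step{3}{We identify $\nu$.}

  By \eqref{Eq_Growth}, $\nu$ is absolutely continuous with respect to $\cH^1\lfloor S$.
  For $x\in S'\setminus\sing(u)$, Step 1 gives
  \[
    \lim_{r\downarrow0}\frac{\nu(B_r(x))}{2r}=\lim_{r\downarrow0}\frac{\mu(B_r(x))}{2r}=\Theta(x).
  \]
  This covers $\cH^1$--almost all of $S$, so (F3) shows that the density of $\nu$ is $\Theta$.
\end{proof}

Step 2 also shows that every point of $S'\setminus\sing(u)$, and hence almost every point of $\Gamma$, is smooth.

\section{Bubbles by bisection}

We turn to part (4) of Theorem~\ref{Thm_Main}.

\begin{prop}
  \label{Prop_Bubble}
  Let $x\in\Gamma$ be a smooth point with $T_x\Gamma=\R v$ and $|v|=1$.
  Then $\fX_x$ contains a non-constant $(-I(v))$--holomorphic sphere of energy at most $\Theta(x)$.
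\end{prop}

The idea is to halve an interval of $T_x\Gamma$ repeatedly, always keeping the half with less penalised energy, and to rescale at the last moment at which energy is still concentrated.

\begin{proof}
  Take a tangent $(\tilde T,\tilde\mu)$ at $x$ and a blow-up sequence $(\tilde u_k)$ converging to it.
  Since $x$ is smooth and $\Theta$ is bounded, $\supp\tilde\mu\subset\R v$.
  By Proposition~\ref{Prop_Line} and Lemma~\ref{Lem_Invariance},
  \[
    \tilde\mu=\Theta(x)\,\cH^1\lfloor\R v\quad\text{and}\quad\nabla_v\tilde u_k\to0\ \text{ in }L^2_\loc(\R^3).
  \]
  Denote by $D_R$ the closed disc of radius $R$ about $0$ in $v^\perp$.
  We pass to subsequences without further notice.

  \step{1}{Bisection.}

  Choose $\Lambda_k\to\infty$ so slowly that the averages
  \[
    G_k(J):=\frac1{|J|}\int_{J\times D_1}\bigl(e(\tilde u_k)+\Lambda_k|\nabla_v\tilde u_k|^2\bigr)\,\rd y
  \]
  satisfy $G_k([-1,1])\to\Theta(x)$.
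  Put $J_{k,0}:=[-1,1]$, and let $J_{k,n+1}$ be a half of $J_{k,n}$ with $G_k(J_{k,n+1})\leq G_k(J_{k,n})$.
  Let $t_{k,n}$ be the midpoint of $J_{k,n}$, and set
  \[
    q_{k,n}:=\max_{w\in D_1}N_{\tilde u_k}\bigl((t_{k,n},w),2^{-n}\bigr).
  \]
  For fixed $k$ we have $q_{k,n}\to0$, because $\tilde u_k$ is smooth.
  For fixed $n$ we have $\liminf_kq_{k,n}\geq\Theta(x)\geq\eps_0$, because $N_{\tilde\mu}=\Theta(x)$ along $\R v$.
  So for large $k$ there is a largest $n=n_k$ with $q_{k,n}\geq\eps_0/2$, and $\delta_k:=2^{-n_k}\to0$.

  Let $p_k=(t_{k,n_k},w_k)$ realise the maximum $q_{k,n_k}$.
  By Proposition~\ref{Prop_Mono}, any limit point $p$ of $(p_k)$ has $N_{\tilde\mu}(p,s)\geq\eps_0/2$ for all $s>0$, and so lies on $\R v$.
  Hence $w_k\to0$.
  In particular, for every $R$ and all large $k$,
  \begin{equation}
    \label{Eq_Room}
    w_k+\delta_kD_R\subset D_1.
  \end{equation}

  \step{2}{The rescaled energy is translation invariant and non-zero.}

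  The maps $\hat u_k(y):=\tilde u_k(p_k+\delta_ky)$ form another blow-up sequence.
  Let $\hat\mu$ be the limit of their energy measures.
  By \eqref{Eq_Room}, for every $R$ and all large $k$,
  \[
    \int_{[-1,1]\times D_R}\bigl(e(\hat u_k)+\Lambda_k|\nabla_v\hat u_k|^2\bigr)\,\rd y\leq2G_k(J_{k,n_k})\leq2\Theta(x)+o(1).
  \]
  Thus $\nabla_v\hat u_k\to0$ in $L^2_\loc$ on the slab $U:=(-1,1)\times v^\perp$.
  By Lemma~\ref{Lem_Invariance},
  \[
    \hat\mu=\rd t\otimes\lambda\ \text{ on }U\quad\text{with}\quad\lambda(v^\perp)\leq\Theta(x).
  \]
  Moreover, $\lambda\neq0$, because $N_{\hat\mu}(0,1)\geq\eps_0/2$ and the open unit ball lies in $U$.

  \step{3}{The sequence $(\hat u_k)$ converges smoothly near the plane $t=0$.}

  We may assume that $t_{k,n_k+1}=t_{k,n_k}\pm\delta_k/2$ with a sign independent of $k$.
  Since $q_{k,n_k+1}<\eps_0/2$, translation invariance and \eqref{Eq_Room} give
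  \[
    N_{\hat\mu}\bigl((0,w),\tfrac12\bigr)=N_{\hat\mu}\bigl((\pm\tfrac12,w),\tfrac12\bigr)\leq\eps_0/2\quad\text{for all }w\in v^\perp.
  \]
  So Proposition~\ref{Prop_Epsilon} applies, for large $k$, to the ball corresponding to $B_{1/2}((0,w))$.
  It follows that $\hat u_k$ converges in $C^\infty_\loc$ on $\{|t|<1/32\}$ to a map $\hat u$ with values in $\fX_x$.

  \step{4}{The limit is a holomorphic sphere.}

  The horizontal part of $\rd\hat u_k$ and the rescaled perturbation tend to zero with the scale.
  Hence $\sum_aI_a\partial_{v_a}\hat u=0$ for any orthonormal basis $(v_a)$ of $T_xM$, where $I_a=I(v_a)$.
  By Step 2, $\hat u(t,w)=\fz(w)$ for a map $\fz\colon v^\perp\to\fX_x$ with $|\rd\fz|^2\,\rd w=\lambda$.
  In particular, $0<\sE(\fz)\leq\Theta(x)$.
  Choose the basis so that $v_1=v$ and $I_2I_3=I_1$.
  Applying $I_3$ to $I_2\partial_{v_2}\fz+I_3\partial_{v_3}\fz=0$ gives
  \[
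    \partial_{v_3}\fz=-I(v)\,\partial_{v_2}\fz.
  \]
  Thus $\fz$ is $(-I(v))$--holomorphic, and it extends to $S^2$ by (F4).
\end{proof}

\section{Finiteness of tangent directions}

It remains to count the complex structures which can occur in Proposition~\ref{Prop_Bubble}.

\begin{prop}
  \label{Prop_Finite}
  Let $(X,I_1,I_2,I_3)$ be any compact hyperk\"ahler manifold, and let $E>0$.
  Only finitely many of the complex structures $I_\xi=\sum_a\xi_aI_a$, $\xi\in S^2$, admit a non-constant holomorphic sphere of energy at most $E$.
\end{prop}

\begin{proof}
  Choose closed $2$--forms $\alpha_1,\ldots,\alpha_b$ with integer periods which represent a basis of $H^2(X;\R)$.
  If $\fz\colon S^2\to X$ has energy at most $E$, then $\int\fz^*\alpha_j$ is an integer of absolute value at most $\|\alpha_j\|_{L^\infty}E$.
  So $\fz_*[S^2]$ lies in a fixed finite subset of $H_2(X;\R)$.

  Let $\omega_a=\langle I_a\cdot,\cdot\rangle$ be the K\"ahler forms.
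  If $\fz$ is $I_\xi$--holomorphic, then in a holomorphic coordinate $s+it$
  \[
    \fz^*\omega_a(\partial_s,\partial_t)=\langle I_a\partial_s\fz,I_\xi\partial_s\fz\rangle=\xi_a|\partial_s\fz|^2,
    \quad\text{whence}\quad
    \int_{S^2}\fz^*\omega_a=\tfrac12\sE(\fz)\,\xi_a.
  \]
  If $\fz$ is non-constant, its homology class therefore determines the unit vector $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Main}]
  Only part (5) is left.
  Let $\fd_x$ consist of the lines $\R v\subset T_xM$, $|v|=1$, for which $(\fX_x,-I(v))$ contains a non-constant holomorphic sphere of energy at most $\sup\Theta$.
  This set is finite by Proposition~\ref{Prop_Finite}.
  Under $I$ it corresponds to a set defined by the hyperk\"ahler manifold $\fX_x$ alone, so local trivialisations of $\fX$ trivialise $\fd:=\bigcup_x\fd_x$.
  By Proposition~\ref{Prop_Bubble}, $T_x\Gamma\in\fd_x$ at every smooth point $x\in\Gamma$.
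\end{proof}

\end{document}
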